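\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,stmaryrd}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bp}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mass}{\mathbb{M}}
\newcommand{\Hm}{\mathcal{H}^m}
\newcommand{\area}{\mathcal{H}^m(M)}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\de}{\partial}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\mrestr}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

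\begin{document}

\title[Energy concentration by minimization]{Non-degenerate minimal submanifolds as energy concentration sets: a proof by minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Philippis and Pigati that non-degenerate minimal submanifolds are concentration sets of critical points of the Allen--Cahn, Ginzburg--Landau and $U(1)$-Yang--Mills--Higgs energies. We replace the energy by a maximum over a finite-dimensional family of isometric metrics. This turns the submanifold into a strict local minimizer, and the critical points are then found by the direct method. The proof uses no gradient flow, no degree theory and no rigidity theorem for stationary varifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and statement of the problem}
Several energies from physics behave like the area functional when a small parameter $\epsilon$ tends to zero. In codimension one the model is the Allen--Cahn energy. In codimension two there are the Ginzburg--Landau and the self-dual Yang--Mills--Higgs energies. All three $\Gamma$-converge to the area \cite{MM,Modica,JSoner,ABO,PPS}, and their critical points concentrate along weak minimal submanifolds \cite{HT,BBO,PS}. We are concerned with the converse problem.

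\begin{center}
\emph{Which minimal submanifolds are limits of critical points of these energies?}
\end{center}

Strict local minimizers of the area are such limits, by the argument of Kohn and Sternberg \cite{KS}. Non-degenerate submanifolds of any index have been obtained by gluing, by Pacard and Ritor\'e \cite{PR} for Allen--Cahn and by Brendle \cite{Brendle} and Badran and del Pino \cite{BdP} for Yang--Mills--Higgs; see \cite{Badran} for a recent construction in codimension three. A variational approach was begun by Jerrard and Sternberg \cite{JSte} and carried out for geodesics in three-manifolds by Colinet, Jerrard and Sternberg \cite{CJS}. De Philippis and Pigati \cite{DP} then settled the non-degenerate case for all three energies. For Ginzburg--Landau in general dimension, theirs is the only earlier proof we know.

The proof in \cite{DP} runs the gradient flow from a family of initial data and selects a trajectory by a degree argument. To keep this trajectory near the submanifold, it uses the convergence of the three parabolic equations to Brakke flows, together with a rigidity theorem for stationary varifolds of non-integer density. We show that these steps can be replaced by a single minimization. Apart from textbook material, we only use $\Gamma$-convergence, Allard's regularity theorem, and the smoothness of weak solutions for fixed $\epsilon$.

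\subsection{The three energies and their limit}
We refer to \cite{Simon} for currents and varifolds. Let $(N^n,g)$ be a closed oriented Riemannian manifold, which we may assume connected. We will need the energies for an arbitrary smooth metric $h$ on $N$. For $u:N\to\R$ and $u:N\to\C$, respectively, the Allen--Cahn and Ginzburg--Landau energies are
\begin{align}
E_\epsilon(u,h)&:=\frac{3}{2\sqrt2}\int_N\Big(\frac{\epsilon|du|_h^2}{2}+\frac{(1-u^2)^2}{4\epsilon}\Big)\,d\vol_h,\label{AC}\\
E_\epsilon(u,h)&:=\frac{1}{\pi\log(1/\epsilon)}\int_N\Big(\frac{|du|_h^2}{2}+\frac{(1-|u|^2)^2}{4\epsilon^2}\Big)\,d\vol_h.\label{GL}
\end{align}
For a section $u$ of a Hermitian line bundle $L\to N$ and a metric connection $\nabla=\nabla_0-i\alpha$, with $\nabla_0$ smooth and fixed, the Yang--Mills--Higgs energy is
\begin{equation}\label{YMH}
E_\epsilon(u,h):=\frac1{2\pi}\int_N\Big(|\nabla u|_h^2+\frac{(1-|u|^2)^2}{4\epsilon^2}+\epsilon^2|F_\nabla|_h^2\Big)\,d\vol_h.
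\end{equation}
In this last case the argument $u$ of a functional stands for the couple $(u,\alpha)$, while $|u|$ always means the norm of the section. In all three cases
\begin{equation}\label{xi}
E_\epsilon(u,h)=\int_N|\xi_\epsilon(u)|_h^2\,d\vol_h,
\end{equation}
where $\xi_\epsilon(u)$ is a list of (possibly bundle-valued) forms of degree at most two, which \emph{does not depend on $h$}. The energy density is the measure $\mu_\epsilon(u,h):=|\xi_\epsilon(u)|_h^2\,\vol_h$. We omit the metric from the notation when it is $g$.

Let $\X$ be the set of $W^{1,2}$ maps (or couples) with $|u|\le1$. The \emph{Jacobian} of $u\in\X$ is $J(u):=d\beta(u)+J_0$, where in the three cases
\[
\beta(u):=\frac{3u-u^3}{4},\qquad \beta(u):=\frac{\ang{du,iu}}{2\pi},\qquad \beta(u):=\frac{\ang{\nabla u,iu}+\alpha}{2\pi}.
\]
Here $J_0:=0$ in the first two cases and $J_0:=\frac{i}{2\pi}F_{\nabla_0}$ in the third. We view $J(u)$ as the $m$-current $\eta\mapsto\int_NJ(u)\wedge\eta$, with $m=n-1$ for \eqref{AC} and $m=n-2$ otherwise. It is also independent of the metric. We measure currents in the norm
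\[
\|T\|:=\sup\{\ang{T,\eta}:\|\eta\|_{C^2}\le1\}.
\]
By Arzel\`a--Ascoli, weak convergence with bounded mass implies convergence in this norm. We write $|S|_h$ and $\mass_h(S)$ for the weight and the mass of $S$ in the metric $h$.

A closed, smooth, embedded, oriented submanifold $M^m\subset N$ is called \emph{admissible}
\begin{itemize}
\item for \eqref{AC}, if it is the boundary of a smooth open set;
\item for \eqref{GL}, if it is the boundary of an oriented hypersurface;
\item for \eqref{YMH}, if $\cur M$ is Poincar\'e dual to $c_1(L)$.
\end{itemize}
We assume $m\ge1$, since a finite set of points is never non-degenerate. The following is the known $\Gamma$-convergence theorem.

\begin{thm}\label{gamma}
For each of the three energies, the following hold.
\begin{enumerate}
\item[(i)] Let $h$ be a smooth metric, $\epsilon_k\to0$, and $u_k\in\X$ with $\sup_kE_{\epsilon_k}(u_k,h)<\infty$. There are an integral $m$-cycle $S$ and a measure $\mu$ such that, along a subsequence,
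\[
\|J(u_k)-S\|\to0,\qquad \mu_{\epsilon_k}(u_k,h)\weakto\mu,\qquad |S|_h\le\mu.
\]
In particular, $\mass_h(S)\le\liminf_kE_{\epsilon_k}(u_k,h)$ whenever $\|J(u_k)-S\|\to0$.
\item[(ii)] If $M$ is admissible, there are $v_\epsilon\in\X$ such that $\|J(v_\epsilon)-\cur M\|\to0$ and $\limsup_{\epsilon\to0}E_\epsilon(v_\epsilon)\le\area$.
\end{enumerate}
\end{thm}

For \eqref{AC} see \cite{MM,Modica}. For \eqref{GL} see \cite[Theorem~C]{CDO}, which transfers \cite{JSoner,ABO} to closed manifolds. For \eqref{YMH} see \cite[Theorem~1.2]{PPS}.\footnote{Three routine remarks bring these references to the form stated. First, $|S|_h\le\mu$ holds for \eqref{AC} and \eqref{YMH} because $|J(u)|_h\le|\xi_\epsilon(u)|_h^2$ pointwise. For \eqref{GL}, the mass inequality in the metric $f^2h$, with $0<f\le1$, gives $\int f^{n-2}\,d|S|_h\le\int f^{n-2}\,d\mu$, which suffices as $n\ge3$. Second, smooth elements are strongly dense in $\X$, so (i) extends from them to $\X$. Third, in (ii) the bound $|v_\epsilon|\le1$ is obtained by truncation, which in codimension two changes $\beta(v_\epsilon)$ by $O(\epsilon\log(1/\epsilon))$ in $L^1$. For \eqref{AC} one can take $v_\epsilon=\tanh(s/(\sqrt2\epsilon))$, where $s$ is smooth, vanishes only on $M$, and is the signed distance near $M$.}

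\subsection{Main theorem, outline of the proof and auxiliary statements}
A minimal submanifold is \emph{non-degenerate} if its Jacobi operator has trivial kernel. We prove the main theorem of \cite{DP}.

\begin{thm}\label{main}
Let $E_\epsilon$ be one of the energies \eqref{AC}, \eqref{GL}, \eqref{YMH}, and let $M^m\subset N$ be an admissible non-degenerate minimal submanifold. For all sufficiently small $\epsilon>0$ there is a smooth critical point $u_\epsilon$ of $E_\epsilon$ such that, as $\epsilon\to0$,
\[
\mu_\epsilon(u_\epsilon)\weakto\Hm\mrestr M,\qquad \|J(u_\epsilon)-\cur M\|\to0.
\]
\end{thm}

The idea is visible in one variable. The function $-x^2$ has a maximum at the origin, but for $0<\kappa<1$ the function
\[
\max_{w\in\R}\big(-(x+w)^2+\kappa w^2\big)=\frac{\kappa}{1-\kappa}\,x^2
\]
has a strict minimum there. In our setting, translation by $w$ becomes a diffeomorphism $\Phi_w$ of $N$ which moves $M$ in its unstable directions, with $w$ in a small closed ball $\bp\subset\R^\ell$ and $\ell$ the Morse index of $M$. We let $\Phi_w$ act on the metric. With $g_w:=\Phi_w^*g$ and a small $\kappa>0$, we set
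\begin{equation}\label{defs}
\begin{aligned}
G_\epsilon(u,w)&:=E_\epsilon(u,g_w)+\kappa|w|^2,&\qquad \hat E_\epsilon(u)&:=\max_{w\in\bp}G_\epsilon(u,w),\\
G_0(S,w)&:=\mass_{g_w}(S)+\kappa|w|^2,&\qquad \hat\mass(S)&:=\max_{w\in\bp}G_0(S,w).
\end{aligned}
\end{equation}
The choices made in Section~\ref{sec.def} ensure that $G_0(\cur M,\cdot)$ is uniformly concave, with maximum $\area$ at $w=0$. We then need two facts.

\begin{thm}\label{strict}
There is $\delta>0$ such that $\cur M$ is the only integral $m$-cycle $S$ with $\|S-\cur M\|\le\delta$ and $\hat\mass(S)\le\area$.
\end{thm}

\begin{proposition}\label{smooth}
Let $\epsilon_k\to0$ and $u_k\in\X$, with $\|J(u_k)-\cur M\|\to0$ and $\limsup_kE_{\epsilon_k}(u_k)\le\area$. Then $\mu_{\epsilon_k}(u_k)\weakto\Hm\mrestr M$, and
\[
G_{\epsilon_k}(u_k,\cdot)\to G_0(\cur M,\cdot)\quad\text{in }C^2(\bp).
\]
\end{proposition}

By Theorem~\ref{strict}, $\hat E_\epsilon$ has local minimizers $u_\epsilon$ concentrating on $M$. By Proposition~\ref{smooth}, $G_\epsilon(u_\epsilon,\cdot)$ is strictly concave, so it has a \emph{unique} maximum point $w_\epsilon$. Uniqueness lets us differentiate $\hat E_\epsilon$ at $u_\epsilon$, and we find that $u_\epsilon$ is critical for the metric $g_{w_\epsilon}$, which is isometric to $g$. It is the smooth dependence on $w$ that takes us beyond abstract $\Gamma$-convergence, which by itself cannot locate critical points \cite[Remark~4.5]{JSte}.

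Several ingredients come from earlier work. Minimizing after an inner maximization is the principle behind saddle point reductions and generalized Nehari manifolds \cite{Amann,SW}, and the differentiation of a maximum is Danskin's argument \cite{Danskin}. Families of diffeomorphisms along which the area is concave were used by Marques and Neves \cite[Section~4]{MN}. Diffeomorphisms that are isometric on normal spaces appear in the construction of initial data in \cite{DP}, and Proposition~\ref{smooth} is close in spirit to the limits of second inner variations in \cite{Le,Gaspar,MK}. Theorem~\ref{strict} rests on White's minimax property \cite{White}, in the form given to it in \cite{DP}. We prove this form in Lemma~\ref{white}, by the selection principle of Cicalese and Leonardi \cite{CL} as applied by Inauen and Marchese \cite{IM}, with Allard's theorem in place of the theory of almost minimizers. What is new, as far as we know, is the functional $\hat E_\epsilon$ and the resulting reduction to \cite{KS}.

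\section{Definition of the metrics $(g_w)$ and of the constant $\kappa$}\label{sec.def}

Fix a small tubular neighborhood $U$ of $M$, with nearest point projection $\pi$. For a small section $\varphi$ of $T^\perp M$, let $M_\varphi\subset U$ be the image of $x\mapsto\exp_x\varphi(x)$. Its area is the integral over $M$ of a smooth function of $(x,\varphi,\nabla^\perp\varphi)$. Since $M$ is minimal, Taylor's formula gives
\begin{equation}\label{taylor}
\Hm(M_\varphi)=\area+\tfrac12Q(\varphi)+O\big(\|\varphi\|_{C^1}\|\varphi\|_{W^{1,2}}^2\big),
\end{equation}
where $Q$ is the quadratic form of the Jacobi operator. By non-degeneracy, the eigenvalues of this operator are
\[
\lambda_1\le\dots\le\lambda_\ell<0<\lambda_{\ell+1}\le\cdots.
\]
Let $(\varphi_j)$ be a corresponding $L^2$-orthonormal basis of eigensections. For small $w\in\R^\ell$ put $\varphi_w:=\sum_{j\le\ell}w_j\varphi_j$ and $M_w:=M_{\varphi_w}$.

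\begin{definition}
A smooth metric $h$ on $N$ is \emph{adapted} if $h(\nu,\cdot)=g(\nu,\cdot)$ for all $x\in M$ and $\nu\in T_x^\perp M$.
\end{definition}

\begin{lemma}\label{diffeo}
For $w$ near $0$ there are diffeomorphisms $\Phi_w$ of $N$, depending smoothly on $w$, such that $\Phi_0=\mathrm{id}$, $\Phi_w(x)=\exp_x\varphi_w(x)$ for $x\in M$, and $g_w:=\Phi_w^*g$ is adapted.
\end{lemma}

\begin{proof}
Let $f_w(x):=\exp_x\varphi_w(x)$. Parallel transport along $t\mapsto f_{tw}(x)$, followed by orthogonal projection, is an isomorphism $R:T_x^\perp M\to T_{f_w(x)}^\perp M_w$. Hence $I_w(x):=R(R^*R)^{-1/2}$ is an isometry between these spaces. It is smooth in $(w,x)$, and $I_0(x)=\mathrm{id}$. On $U$ define
\[
\Theta_w(\exp_xv):=\exp_{f_w(x)}(I_w(x)v),\qquad v\in T_x^\perp M,
\]
so that $\Theta_0=\mathrm{id}$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $M$. Set $\Phi_w(y):=\exp_y\big(\chi(y)\exp_y^{-1}\Theta_w(y)\big)$ on $U$, and $\Phi_w(y):=y$ elsewhere. For small $w$ this is a diffeomorphism. At $x\in M$, its differential maps $T_xM$ onto the tangent space of $M_w$ and equals $I_w(x)$ on $T_x^\perp M$. So $g_w$ is adapted.
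\end{proof}

Let $\kappa:=|\lambda_\ell|/4$. By \eqref{taylor}, the function
\[
G_0(\cur M,w)=\Hm(M_w)+\kappa|w|^2
\]
has a critical point at $0$, with negative definite Hessian $\operatorname{diag}(\lambda_j+2\kappa)$. We fix a closed ball $\bp$ centered at $0$ on which Lemma~\ref{diffeo} applies, $M_w\subset U$, and the Hessian of this function stays negative definite. Then $0$ is its only maximum point in $\bp$, and $\hat\mass(\cur M)=\area$. This completes the definitions \eqref{defs}. If $\ell=0$, we take $\bp=\R^0=\{0\}$ and $\kappa=1$; everything said below about $w$ is then trivial.

\section{Proof of the main result (Theorem~\ref{main}), given Theorem~\ref{strict} and Proposition~\ref{smooth}}

Let $\delta$ be as in Theorem~\ref{strict}, and let
\[
\X_\delta:=\{u\in\X:\|J(u)-\cur M\|\le\delta\}.
\]
For small $\epsilon$ this set contains the element $v_\epsilon$ from Theorem~\ref{gamma}(ii). Proposition~\ref{smooth} gives
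\begin{equation}\label{upper}
\hat E_\epsilon(v_\epsilon)\to\hat\mass(\cur M)=\area.
\end{equation}

\textbf{Step 1 (existence of a minimizer).}
Fix $\epsilon$. Suppose that $u_k\in\X$ converge weakly to $u$ in $W^{1,2}$. By Rellich's theorem and the bound $|u_k|\le1$, we have $u\in\X$, and $\xi_\epsilon(u_k)\weakto\xi_\epsilon(u)$ and $\beta(u_k)\weakto\beta(u)$ in $L^2$. Thus each $E_\epsilon(\cdot,g_w)$ is lower semicontinuous along the sequence, and so is $\hat E_\epsilon$. Moreover,
\begin{equation}\label{Jcont}
\|J(u_k)-J(u)\|\to0,
\end{equation}
because $\{d\eta:\|\eta\|_{C^2}\le1\}$ is precompact in $L^2$.

Since $E_\epsilon\le\hat E_\epsilon$, a minimizing sequence for $\hat E_\epsilon$ in $\X_\delta$ is bounded in $W^{1,2}$. For \eqref{YMH} this holds after gauge transformations, which preserve $\X$, $G_\epsilon$ and $J$. Indeed, we can arrange that $d^*\alpha=0$ and, using harmonic maps $N\to S^1$, that the harmonic part of $\alpha$ is bounded. The energy then bounds $\alpha$ in $W^{1,2}$, and also $\nabla_0u=\nabla u+i\alpha u$ in $L^2$. Hence $\hat E_\epsilon$ has a minimizer $u_\epsilon$ in $\X_\delta$.

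\textbf{Step 2 (the minimizers concentrate on $M$).}
By \eqref{upper},
\[
\limsup_{\epsilon\to0}E_\epsilon(u_\epsilon)\le\limsup_{\epsilon\to0}\hat E_\epsilon(u_\epsilon)\le\area.
\]
By Theorem~\ref{gamma}(i), any sequence $\epsilon\to0$ has a subsequence along which $J(u_\epsilon)$ converges to an integral cycle $S$, with $\|S-\cur M\|\le\delta$. The same theorem, applied in the metric $g_w$, gives
\[
G_0(S,w)\le\liminf G_\epsilon(u_\epsilon,w)\le\area\qquad\text{for every }w\in\bp.
\]
So $\hat\mass(S)\le\area$, and Theorem~\ref{strict} forces $S=\cur M$. Therefore $\|J(u_\epsilon)-\cur M\|\to0$ for the whole family.

Proposition~\ref{smooth} now shows that $\mu_\epsilon(u_\epsilon)\weakto\Hm\mrestr M$ and that $G_\epsilon(u_\epsilon,\cdot)\to G_0(\cur M,\cdot)$ in $C^2(\bp)$. Consequently, for all small $\epsilon$:
\begin{itemize}
\item $\|J(u_\epsilon)-\cur M\|<\delta$;
\item $G_\epsilon(u_\epsilon,\cdot)$ has negative definite Hessian on $\bp$, and its unique maximum point $w_\epsilon$ is interior to $\bp$.
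\end{itemize}
We fix such an $\epsilon$. It remains to show that $u_\epsilon$ is critical.

\textbf{Step 3 ($u_\epsilon$ is critical for the metric $g_{w_\epsilon}$).}
Let $z$ be a smooth map (or couple) and $u^t:=u_\epsilon+tz$. Let $\bar u^t\in\X$ be obtained by replacing the map or section $u^t$ with $u^t/\max\{1,|u^t|\}$, leaving the connection unchanged. This truncation does not increase the energy in any metric. Also, $\bar u^t\weakto u_\epsilon$ in $W^{1,2}$ as $t\to0$, so $\bar u^t\in\X_\delta$ for small $t$, by \eqref{Jcont}. Hence
\begin{equation}\label{locmin}
\hat E_\epsilon(u^t)\ge\hat E_\epsilon(\bar u^t)\ge\hat E_\epsilon(u_\epsilon)\qquad\text{for small }|t|.
\end{equation}

The function $G_\epsilon(u^t,w)$ is a polynomial in $t$ of degree at most four, with coefficients smooth in $w$. Call $b(w)$ the coefficient of $t$, which is the first variation of $E_\epsilon(\cdot,g_w)$ at $u_\epsilon$ in the direction $z$. Let $w^t$ be a maximum point of $G_\epsilon(u^t,\cdot)$. Any limit point of $w^t$ as $t\to0$ maximizes $G_\epsilon(u_\epsilon,\cdot)$, so $w^t\to w_\epsilon$ by uniqueness. By \eqref{locmin},
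\[
0\le\hat E_\epsilon(u^t)-\hat E_\epsilon(u_\epsilon)\le G_\epsilon(u^t,w^t)-G_\epsilon(u_\epsilon,w^t)=t\,b(w^t)+O(t^2).
\]
Dividing by $t$ and letting $t\to0$ from both sides, we get $b(w_\epsilon)=0$.

Thus $u_\epsilon$ is a $W^{1,2}$ weak solution, with $|u_\epsilon|\le1$, of the Euler--Lagrange equations in the metric $g_{w_\epsilon}$. Such solutions are smooth. This is standard for \eqref{AC} and \eqref{GL}. For \eqref{YMH} it holds in Coulomb gauge \cite[Appendix]{PS}, and we pass to that gauge.

\textbf{Step 4 ($w_\epsilon=0$).}
The diffeomorphism $\Psi_w:=\Phi_w^{-1}\circ\Phi_{w_\epsilon}$ satisfies $\Psi_w^*g_w=g_{w_\epsilon}$ and $\Psi_{w_\epsilon}=\mathrm{id}$. Hence, for $w$ near $w_\epsilon$,
\begin{equation}\label{inner}
E_\epsilon(u_\epsilon,g_w)=E_\epsilon(\Psi_w^*u_\epsilon,g_{w_\epsilon}).
\end{equation}
For \eqref{YMH}, we identify $\Psi_w^*L$ with $L$ by $\nabla_0$-parallel transport along the short geodesic from $y$ to $\Psi_w(y)$. By Step~3, the right-hand side of \eqref{inner} has vanishing gradient at $w=w_\epsilon$. Since $w_\epsilon$ is an interior maximum point,
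\[
0=\de_wG_\epsilon(u_\epsilon,w_\epsilon)=2\kappa w_\epsilon.
\]
So $g_{w_\epsilon}=g$, and $u_\epsilon$ is a critical point of $E_\epsilon$. This proves Theorem~\ref{main}.\qed

\begin{rmk}
The proof also shows that $u_\epsilon$ has Morse index exactly $\ell$. The index is at least $\ell$ because the function \eqref{inner} has negative definite Hessian at $0$. If it were larger, there would be a smooth direction $z$ of negative second variation satisfying the $\ell$ linear conditions $\de_wb(0)=0$. Then $(t,w)\mapsto G_\epsilon(u^t,w)$ would have a strict local maximum at $(0,0)$. As $w^t\to0$, this contradicts \eqref{locmin}.
\end{rmk}

\section{Proof of Proposition~\ref{smooth}: convergence of the energy in adapted metrics}

Write $\xi_k:=\xi_{\epsilon_k}(u_k)$ and $\mu_k:=\mu_{\epsilon_k}(u_k)$. By Theorem~\ref{gamma}(i), any subsequential limit $\mu$ of $\mu_k$ satisfies $\mu\ge\Hm\mrestr M$. Since $\mu(N)\le\area$, we get $\mu_k\weakto\Hm\mrestr M$.

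We claim that
\begin{equation}\label{claim}
E_{\epsilon_k}(u_k,h)\to\mass_h(\cur M)\qquad\text{for every adapted metric }h.
\end{equation}
On $U$ split $TN=H\oplus V$, where $V:=\ker d\pi$ and $H$ is its $g$-orthogonal complement. Along $M$ this is the splitting $TM\oplus T^\perp M$. Decompose each form as $\xi=\xi'+\xi''$, where $\xi'\in\Lambda^*V^*$ (this includes functions) and $\xi''$ collects the terms with at least one factor in $H^*$. At points of $M$, this decomposition is orthogonal for both $g$ and $h$, and $|\xi'|_h=|\xi'|_g$. Hence on $U$
\[
|\xi|_h^2=|\xi|_g^2+\big(|\xi''|_h^2-|\xi''|_g^2\big)+O(\operatorname{dist}(\cdot,M))\,|\xi|_g^2.
\]
Write $\vol_h=\theta\,\vol_g$. Since $h$ is adapted, $\theta|_M$ is the ratio of the area elements of $M$ in the two metrics, so $\int_N\theta\,d\mu_k\to\mass_h(\cur M)$. Also, $\mu_k(N\setminus U)\to0$ and $\int_N\operatorname{dist}(\cdot,M)\,d\mu_k\to0$. By \eqref{xi} we obtain
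\begin{equation}\label{split}
E_{\epsilon_k}(u_k,h)=\mass_h(\cur M)+\int_U\big(|\xi_k''|_h^2-|\xi_k''|_g^2\big)\,d\vol_h+o(1).
\end{equation}

First take a metric $h$ equal to $2g|_H\oplus g|_V$ on $U$. It is adapted, and $|\xi''|_h^2\le\frac12|\xi''|_g^2$. Theorem~\ref{gamma}(i) in this metric gives $\liminf_kE_{\epsilon_k}(u_k,h)\ge\mass_h(\cur M)$. So \eqref{split} forces
\[
\int_U|\xi_k''|_g^2\,d\vol_g\to0.
\]
Inserting this into \eqref{split} for an arbitrary adapted $h$ proves \eqref{claim}.

Taking $h=g_w$, we see that $G_{\epsilon_k}(u_k,\cdot)\to G_0(\cur M,\cdot)$ pointwise on $\bp$. In \eqref{xi} only the metric depends on $w$, so
\[
\|w\mapsto E_{\epsilon_k}(u_k,g_w)\|_{C^3(\bp)}\le C\int_N|\xi_k|_g^2\,d\vol_g\le C.
\]
By Arzel\`a--Ascoli, the convergence holds in $C^2(\bp)$.\qed

\section{Proof of Theorem~\ref{strict}: strict local minimality of $M$ for $\hat\mass$}

We use Allard's regularity theorem \cite{Allard}, \cite[Theorem~24.2]{Simon} in the following standard form.

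\begin{thm}\label{allard}
Let $T_k\weakto\cur M$ be integral $m$-cycles with $\mass(T_k)\to\area$. Suppose that, for a constant $C$ and all smooth vector fields $X$ on $N$,
\begin{equation}\label{bddH}
\Big|\int\operatorname{div}_{T_k}X\,d|T_k|\Big|\le C\int|X|\,d|T_k|.
\end{equation}
Then $T_k=\cur{M_{\psi_k}}$ for large $k$, with normal sections $\psi_k\to0$ in $C^1$.
\end{thm}

To recover this from the local statement, note that convergence of the masses gives $|T_k|\weakto\Hm\mrestr M$. By the monotonicity formula, the supports converge to $M$ in the Hausdorff distance. On balls of a fixed small radius centered on them, the area ratios are close to $1$. Allard's theorem then gives multiplicity one graphs bounded in $C^{1,1/2}$, which therefore converge in $C^1$. The constancy theorem and $T_k\weakto\cur M$ fix their orientation.

Following \cite{DP}, for $j=1,\dots,\ell$ we choose a smooth $m$-form $\omega_j$ on $N$ which equals $\ang{v,\varphi_j(x)}\,\pi^*\vol_M$ at each point $\exp_xv\in U$, and we set
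\[
P(S):=(\ang{S,\omega_j})_{j=1}^\ell\in\R^\ell,\qquad \tilde\mass(S):=\mass(S)+|\lambda_1|\,|P(S)|^2.
\]
The components of $P(\cur{M_\varphi})$ are $\int_M\ang{\varphi,\varphi_j}$. In particular $P(\cur{M_w})=w$. Expanding in the basis $(\varphi_j)$, we see that the quadratic form
\[
\tfrac12Q(\varphi)+|\lambda_1|\sum_{j\le\ell}\Big(\int_M\ang{\varphi,\varphi_j}\Big)^2
\]
is at least $c\|\varphi\|_{L^2}^2$ for some $c>0$; here we use $\lambda_{\ell+1}>0$. Since $Q(\varphi)\ge\|\nabla^\perp\varphi\|_{L^2}^2-C\|\varphi\|_{L^2}^2$, the form also controls $\|\varphi\|_{W^{1,2}}^2$. By \eqref{taylor},
\begin{equation}\label{graphs}
\tilde\mass(\cur{M_\varphi})>\area\qquad\text{for all }\varphi\ne0\text{ small in }C^1.
\end{equation}

\begin{lemma}\label{white}
There is $\delta_0>0$ such that $\cur M$ is the only integral $m$-cycle $S$ with $\|S-\cur M\|\le\delta_0$ and $\tilde\mass(S)\le\area$.
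\end{lemma}

\begin{proof}
Choose a smooth $m$-form $\sigma$ on $N$ with $|\sigma|\le1$ which restricts to $\vol_M$ on $M$, and let $K:=\|\sigma\|_{C^2}$. Every integral $m$-cycle $T$ satisfies
\begin{equation}\label{calib}
\mass(T)\ge\ang{T,\sigma}\ge\area-K\|T-\cur M\|.
\end{equation}
Suppose that there are integral cycles $S_k$ with $\tilde\mass(S_k)\le\area$ and $0<d_k:=\|S_k-\cur M\|\to0$. By the Federer--Fleming compactness theorem, the functional
\[
\mathcal M_k(T):=\tilde\mass(T)+2K\big|\|T-\cur M\|-d_k\big|
\]
has a minimizer $T_k$ among all integral $m$-cycles. We have
\[
\mathcal M_k(T_k)\le\mathcal M_k(S_k)\le\area<\mathcal M_k(\cur M),
\]
so $T_k\ne\cur M$ and $\tilde\mass(T_k)\le\area$. Combining $\mathcal M_k(T_k)\le\area$ with \eqref{calib} gives $\|T_k-\cur M\|\le2d_k$. Thus $T_k\weakto\cur M$ and, by \eqref{calib} again, $\mass(T_k)\to\area$.

Let $(\phi_t)$ be the flow of a smooth vector field $X$. Since $\de T_k=0$, Cartan's formula gives
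\[
\ang{(\phi_t)_*T_k-T_k,\eta}=\int_0^t\ang{(\phi_s)_*T_k,\iota_Xd\eta}\,ds,
\]
and hence $\|(\phi_t)_*T_k-T_k\|\le C|t|\int|X|\,d|T_k|+o(t)$ as $t\to0$. The functional $\mathcal M_k-\mass$ is Lipschitz for $\|\cdot\|$ on bounded sets, uniformly in $k$. So the minimality of $T_k$ yields
\[
\mass(T_k)\le\mass((\phi_t)_*T_k)+C|t|\int|X|\,d|T_k|+o(t),
\]
with $C$ independent of $k$ and $X$. Letting $t\to0$ from both sides, we obtain \eqref{bddH}. By Theorem~\ref{allard}, $T_k=\cur{M_{\psi_k}}$ with $0\ne\psi_k\to0$ in $C^1$. This contradicts \eqref{graphs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strict}]
Let $\|S-\cur M\|\le\delta$ and $\hat\mass(S)\le\area$. Consider the map
\[
p(w):=P((\Phi_w)_*S)=(\ang{S,\Phi_w^*\omega_j})_{j=1}^\ell,
\]
which is the identity when $S=\cur M$. The forms $\Phi_w^*\omega_j$ and their $w$-derivatives are bounded in $C^2$, so $\|p-\mathrm{id}\|_{C^1(\bp)}\le C\delta$.

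Take $w:=-p(0)$. Then $|w|\le C\delta$, so $w\in\bp$ if $\delta$ is small. The cycle $S':=(\Phi_w)_*S$ satisfies
\[
|P(S')|=|p(w)-w-p(0)|\le C\delta|w|
\]
and
\[
\|S'-\cur M\|\le C\|S-\cur M\|+\|\cur{M_w}-\cur M\|\le C\delta.
\]
For $\delta$ small we thus have $|\lambda_1|\,|P(S')|^2\le\frac\kappa2|w|^2$ and $\|S'-\cur M\|\le\delta_0$. Since $\mass_{g_w}(S)=\mass(S')$,
\[
\area\ge G_0(S,w)=\mass(S')+\kappa|w|^2\ge\tilde\mass(S')+\tfrac\kappa2|w|^2.
\]
Lemma~\ref{white} gives $S'=\cur M$. The same inequality then gives $w=0$, and so $S=\cur M$.
\end{proof}

\end{document}
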